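\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dv}{\partial\!\cdot\!}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\begin{document}
\title{Rigidity of the Interactions of the Diffeomorphism Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent{\sf
Branson, Rodgers and Yasuda postulated that the diffeomorphism field couples to
matter through Lie derivatives, and suggested that its central charge may vanish
outside two dimensions. We turn the postulate into a uniqueness theorem and decide
the suggestion. In every space-time dimension $n\ge3$, any polynomial first class
deformation of the Gauss law, with scalars, form fields and fermions, is equivalent
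to all orders to one that leaves the volume preserving generators untouched. For
$n\ge4$ we list all such deformations. For arbitrary fields with an isotropic vacuum,
a central term requires a volume connection, a projective connection or a conformal
structure. It can then be subtracted at the vacuum, with one exception in $n=3$. We
give gauge invariant first class constraints in any dimension that reduce to the
Virasoro and affine isotropy equations.}
\end{abstract}

\section{Introduction to the Diffeomorphism Gauss Law}

The diffeomorphism field $D_{\mu\nu}$ is meant to stand to the Virasoro algebra as a
Yang-Mills potential stands to an affine Lie algebra \cite{lano,blr}. In two
dimensions its spatial component is a coadjoint vector, and the isotropy equation of
that vector is its Gauss law. Branson, Rodgers and Yasuda \cite{bry} wrote this Gauss
law in any dimension and proposed a principle for interactions: the momentum of each
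matter field is contracted with its Lie derivative along $D_0{}^i$. Three matters were
left unsettled. The principle was a postulate. The coupling to a gauge field needed an
extra group valued scalar. Finally, the authors suggested without proof that the
central charge $q$ may vanish in every dimension but two.

Kilic \cite{kilic} stressed that the analogy with Yang-Mills requires the Gauss law to
be first class, and showed that in two dimensions the usual kinetic term spoils this.
Thomas-Whitehead gravity \cite{tw} provides a consistent lift to any dimension by
adding a projective connection, and its constraints have recently been studied in two
dimensions \cite{bqr}. To our knowledge it has not been determined which other lifts
exist, or whether the interactions are unique.

We answer both questions. Result 1 shows that for $q\neq0$ the higher dimensional
constraint of \cite{bry} removes the diff field altogether. Result 2 classifies the
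polynomial Gauss laws and shows that the interaction principle is forced. Result 3
classifies the lifts of the central term for arbitrary field content. The projective
lift is one of three, and spinors require the conformal one. Result 4 supplies the
gauge invariant coupling.

Some of our tools are old. The splitting of a diffeomorphism cocycle into two families,
in Eq.~(\ref{two}), is due to Bonora, Pasti and Tonin \cite{bpt}. Gravitational
anomalies are classified in \cite{bdk}, but with an invertible metric, which is not
available at the vacuum $D=0$ of \cite{bry}. Cocycles with values in tensor fields are
treated in \cite{fuks}, and the graded Lie algebras in Section 3.3 are classical
\cite{cartan}. The rigidity theorems of canonical gravity \cite{hkt} concern the
Hamiltonian constraint and take the momentum constraint as given. The higher
dimensional Virasoro algebras of \cite{larsson} extend the algebra itself, which is a
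different problem from ours.

\section{Review: Isotropy Equations, Constraints, and Deformations}

We work on a Cauchy slice $\mathbb{R}^d$ in $n=d+1$ dimensions and write
$\dv\xi=\partial_i\xi^i$. The momentum $X^{ij}$ of $D_{ij}$ is a density of weight one.
For $d=1$ the isotropy equations of the semi-direct product of the Virasoro and affine
algebras, read as constraints, are \cite{lano,bry}
\begin{align}
2X'D+XD'+qX'''-\Tr(AE')&=0,\label{iso1}\\
(XA)'-[E,A]+\kappa E'&=0,\label{iso2}
\end{align}
where $\kappa\ne0$ is the level and $E$ is the electric field.

Until Section 3.3, {\em matter} means finitely many canonical pairs, each made of a
$p$-form and a $(d-p)$-form, together with finitely many anticommuting half-densities
$\psi$. This covers scalars, Yang-Mills fields, and fermions whose spin index is
treated as an internal label. Let $G_0[\xi]$ be the quadratic functional that generates
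$\delta_\xi\Phi=\{\Phi,G_0[\xi]\}=L_\xi\Phi$ on all fields. It obeys
$\{G_0[\xi],G_0[\eta]\}=G_0[[\xi,\eta]]$. The interaction principle says that matter
enters the Gauss law through $G_0$, and the Gauss law of \cite{bry,kilic} is
\begin{equation}
G_q[\xi]=G_0[\xi]+q\int X^{ij}\partial_i\partial_j\dv\xi .\label{Gq}
\end{equation}

For a local expression $W$ with given indices and weight, put
$\Delta_\xi W=\delta_\xi W-L_\xi W$. We call $W$ {\em covariant} if $\Delta_\xi W=0$
for linear $\xi$, and {\em natural} if this holds for all $\xi$. With
$(\Gamma_\xi)^i_{jk}=\partial_j\partial_k\xi^i$ and $B$ a natural one-form,
\begin{equation}
\Delta_\xi(\partial_jB_k)=(\Gamma_\xi)^i_{jk}B_i,\qquad
\Delta_\xi(\partial_jX^{ij})=-(\Gamma_\xi)^i_{jk}X^{jk}.\label{basic}
\end{equation}
Suppose that we add to $G_0$ a term
\begin{equation}
\omega[\xi]=\int\big(\dv\xi\;I+\Gamma_\xi\cdot T\big),\qquad
\Gamma\cdot T=\Gamma^i_{jk}T^{jk}_i ,\label{two}
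\end{equation}
with $I$ and $T$ of weight one. We have
$\Gamma_{[\xi,\eta]}=L_\xi\Gamma_\eta-L_\eta\Gamma_\xi$, and likewise for the
divergence. The first order failure of closure is therefore
\begin{equation}
\delta_\eta\omega[\xi]-\delta_\xi\omega[\eta]-\omega[[\xi,\eta]]
=\int\big(\dv\xi\;\Delta_\eta I+\Gamma_\xi\cdot\Delta_\eta T\big)
-(\xi\leftrightarrow\eta).\label{fail}
\end{equation}

To allow structure functions we deform the BRST charge \cite{ht}. Introduce ghosts $c^i$
with momenta $\cP_i$. Let $\Omega_0$ be the charge of $G_0$, which is $G_0[c]$ plus a
term $\cP_ic^j\partial_jc^i$, and let $s=\{\Omega_0,\cdot\}$. Up to sign,
Eq.~(\ref{fail}) is $s\,\omega[c]$. The contraction
$\iota_\xi=\int\xi^i\,\delta/\delta c^i$ satisfies
\begin{equation}
s\,\iota_\xi+\iota_\xi s=\cL_\xi ,\label{cartan}
\end{equation}
where $\cL_\xi$ is, up to a conventional sign, the Lie derivative on all fields and
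ghosts.

Consider integrals of $x$-independent polynomials in the fields, the ghosts and their
derivatives, modulo total derivatives. Let $\cC$ consist of those that are annihilated
by $\iota_\xi$ for constant $\xi$. This space is closed under $s$ and under the
bracket. It is also closed under $\iota_U$ for a linear field
$U=U^i_jx^j\partial_i\in gl(d)$, because
\begin{equation}
F\in\cC\quad\Longrightarrow\quad \frac{\delta F}{\delta c^i}=-\partial_jK^j_i,
\qquad \iota_UF=\int U^i_jK^j_i .\label{K}
\end{equation}
A {\bf deformation} is a formal series $\Omega=\Omega_0+t\Omega_1+t^2\Omega_2+\cdots$
with $\{\Omega,\Omega\}=0$, where each $\Omega_N\in\cC$ is odd and has ghost number
one. Membership of $\cC$ says that constant parameters still generate rigid
translations. Two deformations are {\bf equivalent} if they differ by a canonical
transformation whose generator is a series in $t\,\cC[[t]]$. There is no bound on the
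number of derivatives. A flat background metric may appear anywhere, and rotation
invariance is not assumed.

\section{Main Results: The Uniqueness of the Interactions and the Origin of the
Central Term}

\subsection{The Virasoro Gauss Law as a Guide}

Take $I=q\,\partial_i\partial_jX^{ij}$ and $T=0$. Equations (\ref{basic}) and
(\ref{fail}) give exactly
\begin{equation}
\{G_q[\xi],G_q[\eta]\}-G_q[[\xi,\eta]]
=q\int X^{jk}\big(\partial_i(\dv\xi)\,\partial_j\partial_k\eta^i
-\partial_i(\dv\eta)\,\partial_j\partial_k\xi^i\big).\label{anom}
\end{equation}
The right side vanishes for $d=1$. That it does not vanish for $d\ge2$ reflects the
known absence of a Schwarzian cocycle valued in symmetric tensors \cite{fuks}. The
consequence is severe.

\medskip\noindent{\bf Result 1.} {\em Let $n\ge3$ and $q\ne0$. Any first class set of
constraints that contains $G_q$ implies $X^{ij}=0$. Any smooth wave functional
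annihilated by $G_q$ is independent of $D_{ij}$.}\medskip

To see this, choose constant $a$ and $v$ with $a\cdot v=0$. Let
$\eta=v\,(a\cdot x)^m$ on the support of $\xi$, with $m=2,3$, and put
$Z=v\cdot\partial(X^{jk}a_ja_k)$. The vanishing of (\ref{anom}) for all $\xi$ gives
$\partial_lZ=0$ and $\partial_l((a\cdot x)Z)=0$. Hence $Z=0$.

One more bracket with $G_q[\zeta]$ shows that the same equation holds for $L_\zeta X$.
If $\zeta$ has compact support, then $(L_\zeta X)^{jk}a_ja_k$ has compact support and
is constant along lines, so it vanishes. Taking $\zeta$ constant and then linear near a
point gives $X=0$. The argument applies to distributions, and hence to
$\delta\Psi/\delta D_{ij}$ at each configuration.

Thus the Gauss law must be corrected, and we now find every way of doing so.

\subsection{All Polynomial Gauss Laws}

\noindent{\bf Result 2.} {\em Let $n\ge3$. Every deformation is equivalent to
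\begin{equation}
\Omega=\Omega_0+\int\dv c\;I(t),\label{normal}
\end{equation}
where $I(t)$ is a covariant density without ghosts that transforms as a scalar under
divergence-free vector fields. The algebra is therefore undeformed, and for $\dv\xi=0$
the constraints are exactly those of the interaction principle.

If $n\ge4$, then $I(t)$ is a combination, with coefficients polynomial in the scalars,
of the natural densities
\begin{equation}
X^{ij}D_{ij},\quad X^{ij}B_iB'_j,\quad \partial_i(X^{ij}B_j),\quad \psi\psi',\quad
\alpha,\quad\text{and, for $n=4$,}\ \det X .\label{list}
\end{equation}
Here $\alpha$ is a $d$-form and $B,B'$ are one-forms, built from the form fields by
wedge products and exterior derivatives. Such an $I$ gives a deformation if and only if
$\{\int fI,\int gI\}=0$ for all functions $f,g$. At first order, different $I$ are
inequivalent.}\medskip

For example, $I=t\,X^{ij}D_{ij}$ changes the density weight of $D$. The central term
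$\partial_i\partial_jX^{ij}$ is never an allowed $I$.

We argue by induction. Suppose that $\Omega$ has the form (\ref{normal}) below order
$t^N$. At that order the master equation reads
\begin{equation}
s\,\Omega_N=S_N ,\label{master}
\end{equation}
where $S_N$ is a sum of brackets between lower order terms. Thus $S_N$ is $gl(d)$
invariant and contains the ghosts only through $\dv c$. A term $sF$ with $F\in\cC$ can
be removed from $\Omega_N$ by an equivalence that leaves the lower orders alone.

\paragraph{Step 1: linear vector fields.}
The $gl(d)$ module generated by $\Omega_N$ is finite dimensional. It is completely
reducible, since the dilation acts diagonally. Its nontrivial summands are $s$-closed,
because $S_N$ is invariant and $s$ commutes with $gl(d)$. They are spanned by elements
$\cL_UZ$ with $sZ=0$, and these equal $s\,\iota_UZ$ by Eq.~(\ref{cartan}). We may
therefore take $\Omega_N$ to be $gl(d)$ invariant. Its density then has total dimension
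$d$, where
\[
[\partial]=1,\quad [D]=2,\quad [X]=d-2,\quad [p\text{-form}]=p,\quad [\psi]=\tfrac d2,
\quad [c]=-1,\quad [\cP]=d+1 .
\]
For $d\ge2$ only the ghost $c$ has negative dimension.

\paragraph{Step 2: structure functions.}
A term with $r$ ghost momenta has $r+1$ ghosts. Its other fields and its derivatives
carry dimension $1-(r-1)d$, which is negative for $r\ge2$. For $r=1$ the term is
$\int\cP_lf^l(c,c)$ with at most one derivative, so each monomial has an
undifferentiated ghost. But $\Omega_N\in\cC$ says that $f^l$ does not depend on
undifferentiated ghosts. Hence $f^l=0$, and $\Omega_N=\omega[c]$ is linear in $c$.

\paragraph{Step 3: the two families.}
For traceless $U$ we have $\iota_US_N=0$. By Eq.~(\ref{cartan}), $\iota_U\Omega_N$ is
then $s$-closed. It has no ghosts, so by the same equation it is $gl(d)$ invariant. On
the other hand, the invariance of $\Omega_N$ gives
$\cL_{U'}\iota_U\Omega_N=\pm\iota_{[U',U]}\Omega_N$. Such commutators span $sl(d)$, so
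$\iota_U\Omega_N=0$ for every traceless $U$.

By Eq.~(\ref{K}) the trace-free part of $K^j_i$ is a divergence, and $\omega$ has the
form (\ref{two}). Complete reducibility lets us take $I$ and $T$ covariant, of
dimensions $d$ and $d-1$. A trace term in $T$ can be moved into $I$ by an integration
by parts, so only the trace-free part of $T$ matters.

\paragraph{Step 4: removal of $T$.}
Two kinds of term can always be removed. For a natural one-form $B$ and a natural
scalar $f$,
\begin{align}
\int(\Gamma_\xi)^i_{jk}X^{jk}B_i&=\delta_\xi\int X^{jk}\partial_jB_k ,\label{ex1}\\
\int(\Gamma_\xi)^i_{jk}\,f\,\partial_iX^{jk}
&=-\int(\Gamma_\xi)^i_{jk}X^{jk}\partial_if
-\int\dv\xi\;\partial_j\partial_k(fX^{jk}).\label{ex2}
\end{align}
The first is exact. The second is exact up to a change of $I$.

Let $d\ge3$. The trace-free tensors form an irreducible representation, so the
trace-free part of $T$ is fixed by the component $T^{11}_2$. Give each quantity a degree
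in $\mathbb{Z}^d$ (half-integral for $\psi$) by adding the unit vector $e_a$ for a
lower index $a$, subtracting it for an upper index, and adding the density weight times
$(1,\dots,1)$. Then $T^{11}_2$ has degree $(-1,2,1,\dots,1)$. Among the undifferentiated
fields only $X^{11}$ has a negative first entry, so every monomial contains $X^{11}$ or
one of its derivatives. What remains has degree $e_2$ and dimension one. Therefore
\[
T^{11}_2=X^{11}B_2+f\,\partial_2X^{11}+f'\,X^{11}X^{13},
\]
with $B$, $f$, $f'$ natural, and with the last term present only for $d=3$. The
generator of $sl(3)$ that turns an upper index 3 into 1 annihilates $T^{11}_2$ and the
first two terms. It does not annihilate $X^{11}X^{13}$, so $f'=0$. Equations
(\ref{ex1}) and (\ref{ex2}) now remove $T$.

Let $d=2$. Now $X$ has dimension zero. Thus $T$ is a polynomial in $X$ and the scalars,
times one factor that is a one-form or $\partial X$. Identify the representations of
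$sl(2)$ with the spaces $S^r$ of binary forms of degree $r$ in $x,y$. Then $X\in S^2$,
and the trace-free parts of $\Gamma$ and $T$ lie in $S^3$, where $\Gamma\cdot T$ is
the invariant antisymmetric pairing $\langle\Gamma,T\rangle$. The scalar $u=\det X$ and
the tensor $J^i_j=X^{ik}\epsilon_{kj}$ are natural. The latter acts on each $S^r$ as an
element of $sl(2)$, with $J^2=-u$ on $S^1$. Let $Q:S^3\to S^1$ be the double
contraction with $X$.

Polynomials in $X$ are polynomials in $u$ times spherical harmonics, and the harmonics
of degree $m$ form one copy of $S^{2m}$. The $S^3$-valued covariants linear in
$Z\in S^r$ therefore form a free module over the polynomials in $u$. It has one
generator of degree $m$ for each $S^{2m}\subset S^3\otimes S^r$, and any covariant of
that degree which survives at $u=0$ will serve. At $X=x^2$ we have
$J\propto x\partial_y$ and $Q\propto\partial_y^2$. This shows that the generators are
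\[
r=1:\quad XZ,\ \ X(JZ);\qquad\quad r=3:\quad Z,\ \ JZ,\ \ X(QZ),\ \ X(JQZ).
\]

Split $\partial X$ into its trace-free part $Y\in S^3$ and $V^i=\partial_jX^{ij}\in S^1$.
The natural one-form $\rd u$ is a combination of $QY$ and $JV$. The term $QY$ does
occur: if $X^{11}=\partial_1X^{22}=1$ and all else vanishes, then $V=0$ but
$\rd u\ne0$. Trading $QY$ for $\rd u$, we obtain
\[
T=XB+f_0Y+f_1JY+f_2XV+f_3X(JV),
\]
where $B$ is natural and the $f_a$ are polynomials in $u$ and the scalars. The first two
terms are removed by (\ref{ex1}) and (\ref{ex2}). By Eq.~(\ref{basic}) the last term is
a multiple of the variation of
$\int f_3\,\epsilon_{ia}\epsilon_{jb}X^{ab}V^iV^j$, so it is exact.

For $f_1$ and $f_2$ we use Eq.~(\ref{master}), with $\xi$ and $\eta$ both
divergence-free so that $S_N$ drops out. In this case
$\Delta_\eta(\partial_kX^{ij})=-2X^{l(i}(\Gamma_\eta)^{j)}_{kl}$. Thus $\Delta_\eta Y$
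and $\Delta_\eta V$ are nonzero multiples of $J\Gamma_\eta$ and $Q\Gamma_\eta$. Equation
(\ref{fail}) becomes
\[
\int\Big(a_1f_1\langle\Gamma_\xi,J^2\Gamma_\eta\rangle
+a_2f_2\langle Q\Gamma_\xi,Q\Gamma_\eta\rangle\Big)=0,\qquad a_1,a_2\neq0,
\]
since both expressions are antisymmetric in $\xi$ and $\eta$. Take $\xi$ and $\eta$
quadratic on the support of the fields. The integrand is then a polynomial in
undifferentiated fields, so it vanishes pointwise. At $X\propto xy$, the choice
$(\Gamma_\xi,\Gamma_\eta)=(x^3,y^3)$ gives $f_1=0$. The choice $(x^2y,xy^2)$ then gives
$f_2=0$. This removes $T$ for $d=2$.

\paragraph{Step 5: the density $I$.}
We are left with $\omega[\xi]=\int\dv\xi\,I$. Use Eq.~(\ref{master}) with $\eta$
divergence-free and $\xi$ arbitrary. It gives $\int\dv\xi\,\Delta_\eta I=0$, and so
$\Delta_\eta I=0$. This closes the induction and proves the first part of Result 2.

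For $d\ge3$ we list the $sl(d)$ invariants of dimension $d$ by the number of factors
of $X$.
\begin{itemize}
\item With no $X$, we have $\psi\psi'$ or a tensor with $d$ lower indices. These must
all be contracted with $\epsilon$. That kills $D$ and leaves a $d$-form $\alpha$.
\item With one $X$, two lower indices remain, and they must be contracted with those
of $X$.
\item Two or more factors of $X$ fit only if $d\le4$. The square of the symmetric tensor
representation has the Young diagrams $(4)$, $(3,1)$ and $(2,2)$. It contains no
scalar for $d=4$ and no vector for $d=3$. Only $\det X$ in $d=3$ is left.
\end{itemize}
Up to the densities (\ref{list}), it follows that
$I=X^{ij}\partial_iB_j+f\,\partial_i\partial_jX^{ij}$. For divergence-free $\eta$,
\[
\Delta_\eta I=(\Gamma_\eta)^k_{ij}\big(X^{ij}B_k-f\,\partial_kX^{ij}\big),
\]
which vanishes only if $B=0$ and $f=0$. So $I$ is natural. Then $s\int\dv c\,I=0$ by
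Eq.~(\ref{fail}). The master equation reduces to the stated commutation condition,
because $\dv\xi$ is an arbitrary function.

Finally, suppose that $\int\dv c\,I=sF$. We may take $F$ invariant, and it contains no
ghosts by the count of Step 2. After integrating by parts, $F$ is the integral of a
natural density plus $X^{ij}\partial_iB_j$. Equation (\ref{ex1}) with $\dv\xi=0$ gives
$B=0$, and hence $I=0$. This completes the proof.

The same calculation shows that for $n\ge4$ a polynomial Hamiltonian that commutes with
$G_0$ is the integral of a density in (\ref{list}). None of these is quadratic in $X$,
so a kinetic term for $D$ needs further structure, such as a metric that also transforms.

\subsection{Isotropy Algebras and the Carriers of the Central Term}

Result 2 is perturbative and restricts the matter. For the central term we can drop
both limitations. Let $\Phi$ be {\em any} finite collection of canonical fields. Let
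first class constraints generate local transformations $\delta_{\xi,\Lambda}\Phi$, where
$\Lambda$ denotes internal gauge parameters. The transformations may be non-polynomial
and may close with structure functions. Let $\bar\Phi$ be a vacuum on the constraint
surface, and let $R(\xi,\Lambda)$ be the value of $\delta_{\xi,\Lambda}\Phi$ there. We
assume:
\begin{itemize}
\item[(i)] at $\bar\Phi$, the commutator of $\delta_{\xi,\Lambda}$ and
$\delta_{\eta,\Lambda'}$ is $\delta_{[\xi,\eta],\Lambda''}$ for some local $\Lambda''$;
\item[(ii)] $R$ is a differential operator with constant coefficients;
\item[(iii)] each translation or rotation $\xi$ has a $\Lambda$ with $R(\xi,\Lambda)=0$.
\end{itemize}

The {\bf isotropy algebra} $\fs$ consists of the formal power series $\xi$ for which
$R(\xi,\Lambda)=0$ has a formal solution $\Lambda$. It is closed under brackets by (i),
because two transformations that fix $\bar\Phi$ have a commutator that fixes it.

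We call an operator on $\xi$ a {\bf law} if it is the variation at $\bar\Phi$ of a local
expression linear in the fields. In particular, a law does not involve $\Lambda$. Formal
power series are the linear dual of the polynomials in $\partial$. A linear functional
that vanishes on the laws extends to one that vanishes on all derivatives of the
components of $R$. Hence $\fs$ is the formal solution space of the laws, and {\em an
operator is a law exactly when it annihilates $\fs$.}

\medskip\noindent{\bf Result 3.} {\em Let $n\ge3$. Then $\fs$ consists of the Euclidean,
similarity, conformal, special affine, affine, projective, divergence-free or constant
divergence vector fields, or of all vector fields. For $d=2$, conformal means
M\"obius, and the holomorphic vector fields are a further possibility.

Suppose that the variation of $D_{ij}$ at the vacuum is $q\,\partial_i\partial_j\dv\xi$
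plus lower derivatives of $\xi$, with $q\ne0$. Then some local linear combination of the
fields, which we call a carrier, varies as one of
\begin{align}
&\partial_i\dv\xi &&\text{(volume connection)},\label{V}\\
&\partial_j\partial_k\xi^i-\tfrac{2}{d+1}\,\delta^i_{(j}\partial_{k)}\dv\xi
&&\text{(projective connection)},\label{P}\\
&\partial_i\xi_j+\partial_j\xi_i-\tfrac2d\,\delta_{ij}\,\dv\xi
&&\text{(conformal structure)}.\label{C}
\end{align}
The central term is the variation of derivatives of a carrier, and so can be subtracted
from $D_{ij}$ at the vacuum. The only exception is $n=3$ with $\fs$ the M\"obius
algebra, where it is not a consequence of laws of lower order.}\medskip

Let $\fg=\bigoplus_{m\ge-1}\fg_m$ be spanned by the lowest Taylor terms of the elements
of $\fs$, with $\fg_m$ of degree $m+1$. This graded Lie algebra contains the translations
and $so(d)$. Its possible forms are classical \cite{cartan}, and we recall why. The
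trace-free symmetric matrices are irreducible under $so(d)$, so $\fg_0$ is $so(d)$,
$so(d)\oplus\mathbb{R}$, $sl(d)$ or $gl(d)$.

In the first case $\fg$ consists of Killing fields and is Euclidean. In the second it
consists of conformal Killing fields. For $d\ge3$ these are at most quadratic, and the
quadratic ones are irreducible under rotations. For $d=2$ each $\fg_m$ with $m\ge1$ is
zero or $\mathbb{C}z^{m+1}\partial_z$, and $z^2\partial_z$ and $z^3\partial_z$ generate
all the higher ones. This gives the similarity, conformal and holomorphic algebras.

In the other two cases, the fields of each degree split into two inequivalent
irreducible $sl(d)$ modules. They are the divergence-free fields and the multiples of
the Euler field $x^i\partial_i$. If $\fg_1=0$, then $\fg$ is special affine or affine.
If $\fg_1$ consists of multiples of the Euler field, then $\fg$ solves (\ref{P}) and is
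projective. If $\fg_1$ contains the divergence-free fields, the nonzero brackets
$[(x^1)^2\partial_2,(x^2)^m\partial_1]$ produce them in all higher degrees. Then either
the divergence is constant throughout $\fg$, or $\fg_1$ is everything. In the latter
case the brackets $[x^1x^i\partial_i,(x^2)^m\partial_1]$ have nonzero divergence and
give all vector fields.

We must still show that $\fs$ itself is graded, since the laws could mix derivatives of
different orders. For $d=1$ they do, and that is the origin of the different constant
coadjoint orbits.

Suppose that $\fg$ is finite dimensional. Then so is $\fs$, and the joint spectrum of
the $\partial_i$ on $\fs$ is a finite, rotation invariant subset of $\mathbb{C}^d$. For
$d\ge2$ it must be $\{0\}$, so $\fs$ consists of polynomials. Their highest degree terms
form another finite dimensional algebra on the list above. The elements of $\fs$ are
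therefore at most quadratic. If a quadratic one occurs, the list shows that $\fs$
contains the Euler field, so it is graded. If none occurs, $\fs$ is graded because it
contains the translations.

Suppose that $\fg$ is infinite dimensional. The highest order parts of the laws form
the annihilator of $\fg$, so there is nothing to prove if $\fg$ is everything. In the
divergence-free and holomorphic cases, $\dv\xi$ or (\ref{C}) is a law up to a term of
order zero. That term vanishes because $\fs$ contains the translations. In the constant
divergence case, (\ref{V}) is a law up to a first order term. This term is unique, since
there are no laws of lower order, and hence it is rotation covariant. It vanishes on
rotations, so it defines a covariant map from symmetric tensors to vectors, and such a
map is zero. In each case $\fs$ lies in the completion of $\fg$. It is closed and has the
same lowest terms, so it equals this completion. This proves the list.

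Since $\fs$ is graded, the highest order part of a law is a law. If $q\ne0$, then
$\partial_i\partial_j\dv\xi$ annihilates $\fs$. This excludes the full and holomorphic
algebras. Each remaining algebra lies in the constant divergence, projective or
conformal algebra, so one of (\ref{V})--(\ref{C}) is a law.

The central term is a derivative of (\ref{V}). It is $(d+1)/(d-1)$ times the divergence
of (\ref{P}). For $d\ge3$ it is $d$ times the linearized Schouten tensor of (\ref{C}).
Only the M\"obius algebra in $d=2$ is not covered. There every law of order at most two
annihilates $z^3\partial_z$, because M\"obius fields have the same two-jets as
holomorphic fields. The central term does not annihilate it. This completes the proof.

We can now decide the suggestion of \cite{bry}. {\em If $D$ is the only field that varies
at the vacuum $D_{ij}=\bar D\delta_{ij}$, with
$R=q\,\partial_i\partial_j\dv\xi+2\bar D\,\partial_{(i}\xi_{j)}$, then $q=0$ for all
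$n\ge3$, whatever nonlinear corrections are added.} Indeed, suppose that $q\ne0$. For
$\bar D=0$ every nonzero law has order at least three, so there is no carrier. For
$\bar D\ne0$, the field $\xi=w\,e^{iw\cdot x}$ with $q\,w\cdot w=2\bar D$ lies in the
complexification of $\fs$. It is not annihilated by $\partial_i\partial_j\dv\xi$, which
is a contradiction.

\subsection{Matter Field Interactions}

Each of the three carriers occurs in an exact lift. For the first, let
$\delta a_i=L_\xi a_i+\partial_i\dv\xi$, and require that
$D_{ij}-q\,(\partial_{(i}a_{j)}-\frac12a_ia_j)$ be a tensor. This extends the one
dimensional formula used in \cite{kilic}, and gives
\[
\delta D_{ij}=L_\xi D_{ij}+q\big(\partial_i\partial_j\dv\xi
+a_k\,\partial_i\partial_j\xi^k-a_{(i}\partial_{j)}\dv\xi\big).
\]
The last two terms cancel for $d=1$. The second carrier is that of Thomas-Whitehead
gravity, where a tensor is likewise extracted from $D$ \cite{tw}.

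For the third, let $\gamma_{ij}$ be a metric of unit determinant and $\nabla$ its
Levi-Civita connection. With $L_\xi$ the tensor Lie derivative, and $\dv\xi$ treated as
a scalar, set
\begin{equation}
\delta\gamma_{ij}=L_\xi\gamma_{ij}-\tfrac2d\,\gamma_{ij}\,\dv\xi,\qquad
\delta D_{ij}=L_\xi D_{ij}+q\,\nabla_i\partial_j\dv\xi .\label{conf}
\end{equation}
This is the behaviour of a Schouten tensor or, for $d=2$, of a M\"obius structure
\cite{calderbank}. To check closure, let a Weyl transformation act on an arbitrary metric
by $\delta\gamma=2\sigma\gamma$ and $\delta D_{ij}=-qd\,\nabla_i\partial_j\sigma$. Two
of these commute, because the variation of $\nabla_i\partial_j\tau$ is
$-2\,\partial_{(i}\sigma\,\partial_{j)}\tau+\gamma_{ij}\gamma^{kl}\partial_k\sigma\,\partial_l\tau$,
which is symmetric in $\sigma$ and $\tau$. They are also covariant under diffeomorphisms.
Equation (\ref{conf}) is obtained through the homomorphism
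$\xi\mapsto(\xi,\sigma=-\dv\xi/d)$, so it is a representation.

For $d=2$ and $q\neq0$, the vacuum $\gamma=\delta$, $D=0$ has the M\"obius algebra as
its isotropy algebra. The exception in Result 3 therefore occurs. A Virasoro constraint
in three dimensions is familiar from Chern-Simons theory \cite{verlinde}. Result 3 shows
that no higher dimension has an isotropic analogue.

\subsubsection{Fermions}

In Result 2 the spin index is inert. The spin term used in \cite{bry} is that of
Kosmann's derivative, which on a fixed metric does not represent the bracket of general
vector fields \cite{kosmann}. Result 3 shows what is needed.

Suppose that the vacuum and the constraints are bosonic, and that constant $\xi$ act as
translations. Suppose also that the elements of $\fs$ need no compensating $\Lambda$.
Terms proportional to the constraints and fermionic corrections to the structure
functions do not contribute at first order in the fermions. Thus $\fs$ is represented
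on the fermion fluctuations, and its linear fields preserve the constant modes. If $\fs$
contained $sl(d)$, these modes would carry a finite dimensional representation of
$sl(d)$, in which a rotation by $2\pi$ acts trivially. This is the classical obstruction
to spinors of the linear group. It leaves only the Euclidean, similarity, conformal and
holomorphic algebras, all of which satisfy (\ref{C}). {\em Under these hypotheses,
half-integer spin requires the conformal carrier.}

Conversely, write $\gamma_{ij}=e^a_ie^a_j$ with a frame of unit determinant. Let $\psi$
be a half-density that rotates with the frame, and include local frame rotations among
the $\Lambda$. This extends the representation (\ref{conf}) to spinors.

\subsubsection{Spin One Coupling}

Let the diff field respond to gauge transformations as it does in the coadjoint
representation:
\begin{equation}
\begin{aligned}
\delta A_i&=L_\xi A_i+\kappa\,\partial_i\Lambda+[A_i,\Lambda],\\
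\delta D_{ij}&=L_\xi D_{ij}+q\,\nabla_i\partial_j\dv\xi-\Tr\,A_{(i}\partial_{j)}\Lambda ,
\end{aligned}\label{full}
\end{equation}
with $\gamma$ transforming as in (\ref{conf}). Denote the momentum of $\gamma$ by
$\pi^{ij}$.

\medskip\noindent{\bf Result 4.} {\em In every dimension $n\ge2$ and for every $q$, the
constraints
\begin{equation}
G[\xi,\Lambda]=\int\big(X^{ij}\delta D_{ij}+\pi^{ij}\delta\gamma_{ij}
-\Tr\,E^i\delta A_i\big)\label{G}
\end{equation}
are first class and represent the semi-direct product of the vector fields and the gauge
algebra. For $n=2$ they are exactly Eqs.~(\ref{iso1}) and (\ref{iso2}).}\medskip

The combination $D_{ij}+\frac1{2\kappa}\Tr A_iA_j$, known in one dimension from
\cite{lano}, is gauge invariant and transforms as in (\ref{conf}). Hence (\ref{full}) is
a representation, and (\ref{G}) generates its cotangent lift. For $d=1$ we have
$\gamma=1$ and $\delta\gamma=0$. Integrating by parts then gives
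\[
G=-\int\xi\,\big(2X'D+XD'+qX'''-\Tr AE'\big)
+\int\Tr\,\Lambda\big((XA)'-[E,A]+\kappa E'\big).
\]
No group valued scalar is needed.

The covariant electric field is $\hat E^i=E^i+X^{ij}A_j/\kappa$, and $X^{ij}$ is a gauge
invariant tensor density. If $\gamma$ is the unimodular part of a dynamical metric $h$,
whose momentum is then included in $G$, the Hamiltonian
\[
H=\tfrac12\int(\det h)^{-1/2}\big(h_{ik}h_{jl}X^{ij}X^{kl}
-h_{ij}\Tr\,\hat E^i\hat E^j\big)
\]
commutes with all the constraints. The canonical action with Hamiltonian
$H+G[D_0{}^i,A_0]$ thus has the quadratic kinetic term sought in \cite{bry,kilic}, with
$D_0{}^i$ and $A_0$ as true Lagrange multipliers.

\subsubsection{Point Particle Couplings}

A particle with canonical variables $(y^i,p_i)$ adds $p_i\xi^i(y)$ to (\ref{G}). These
terms represent the bracket of vector fields and commute with the field generators, so
the constraints remain first class. The action acquires the coupling $p_iD_0{}^i$ from
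which \cite{bry} starts. For $n=2$ the right side of Eq.~(\ref{iso1}) becomes
$p\,\delta(x-y)$.

\section{Conclusion}

Requiring the Gauss law of the diff field to be first class has three consequences.
\begin{itemize}
\item Among polynomial deformations, the Lie derivative coupling is unique up to a term
proportional to $\dv\xi$, in every dimension above two and to all orders.
\item If $D$ is the only field that varies at the vacuum, the central charge vanishes
above two dimensions, as Branson, Rodgers and Yasuda suspected.
\item Other fields can carry the central charge in three ways. At an isotropic vacuum it
can be independent of them only in two and three space-time dimensions.
\end{itemize}

These statements have definite limits. Result 2 is formal in $t$ and concerns forms and
fermions. Other tensor matter admits further cocycles \cite{lo}. Result 3 concerns the
transformations at the vacuum, and says nothing about vacua that single out a direction.
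The action in Section 3.4 is invariant under spatial diffeomorphisms and gauge
transformations, but we have not constructed a Hamiltonian constraint that would make it
covariant in space-time. Any covariant theory of the diff field that meets our hypotheses
must have spatial constraints of the kinds found here.

\end{document}
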